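\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kpi}{\ensuremath{K(\pi,1)}}

\title[Non-asphericity via shearing]{Non-asphericity of strata of genus-one differentials via shearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Huang, Qiu, and Yu proved that a component of a stratum of genus-one differentials is not an orbifold $K(\pi,1)$ if there are at least four zeros or at least four poles, and that three suffice for a non-primitive component. We give a short elementary proof of both statements at once. It consists of two shears of the underlying torus and a degree argument.
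\end{abstract}
\maketitle

\section{Introduction}

\subsection{Genus-one strata and the \texorpdfstring{$K(\pi,1)$}{K(pi,1)}-problem}

A stratum of differentials is a moduli space of curves equipped with a differential whose zeros and poles have fixed orders. Kontsevich and Zorich \cite{KZ97} predicted that components of holomorphic strata are orbifold $K(\pi,1)$ spaces; see \cite{La08} for the quadratic version and \cite{LM14} for positive results in genus three. The first non-aspherical strata were found by Chen, Huang, Qiu, and Yu \cite{CHQY26a}, among meromorphic differentials in genus one. This paper gives a simpler proof of their theorem.

We begin with notation. Let
\[
 \bar\mu=(w_0,\ldots,w_N)
\]
be a tuple of nonzero integers with sum zero and greatest common divisor one. Suppose that $s$ entries are positive and $t$ are negative, so that $N=s+t-1$. For $d\ge1$, let
\[
 \mathcal P_1(d\bar\mu)\subset\mathcal M_{1,N+1}
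\]
be the locus of pointed curves $(E;q_0,\ldots,q_N)$ such that $\sum_jw_jq_j$ has exact order $d$ in $\operatorname{Pic}^0(E)$. The nonempty loci of this form are the connected components of the projectivized strata of genus-one $k$-differentials with labeled zeros and poles \cite{Bo15,CG22}. A component is \emph{primitive} if $d=1$. Homotopy groups and coverings of moduli spaces are meant in the orbifold sense, so the labeling does not affect asphericity.

\begin{theorem}[{\cite[Theorem~1.1]{CHQY26a}}]\label{thm:main}
The component $\mathcal P_1(d\bar\mu)$ is not a \Kpi\ in either of the following cases:
\begin{enumerate}
\item $d=1$ and $\max(s,t)\ge4$;
\item $d\ge2$ and $\max(s,t)\ge3$.
\end{enumerate}
\end{theorem}

\subsection{Stability conditions and higher genus}

The same conclusion holds for the unprojectivized components; see Remark~\ref{rem:unproj}. In that form it yields non-contractible components of spaces of Bridgeland stability conditions \cite[Theorem~1.3]{CHQY26a}. More recently, the same authors strengthened the genus-one obstruction and combined it with Smith theory to disprove the Kontsevich--Zorich conjecture in every genus $g\ge3$ \cite{CHQY26b}. We do not revisit these applications.

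\subsection{Proof strategy and earlier arguments}

There are two proofs of Theorem~\ref{thm:main} in \cite{CHQY26a}. Both localize an abelian arrangement to a central hyperplane arrangement. Both treat $d\ge2$ separately, through an auxiliary arrangement and Thom's first isotopy lemma. The first proof then applies a stratified form of Zariski's hyperplane-section theorem, the Andreotti--Frankel theorem, and an inductive construction of a large free abelian subgroup. The second verifies Yoshinaga's half-space criterion \cite{Y24}, which rests on twisted intersection numbers.

We work directly with the space $M\subset\C^N$ of lifted configurations on the square torus, and with its slice $F$ by the Abel equation. This complex equation amounts to two real ones. A horizontal shear of the torus solves the first, and a vertical shear solves the second. Shears create no collisions, and the required ones exist outside a set of codimension at least three. Hence $\pi_1(F)\cong\pi_1(M)$. If $F$ were aspherical, this would produce a self-map of $(S^1)^N$ that has degree one and misses a point.

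Besides covering spaces, partitions of unity, and degree, the only topological inputs are the following two textbook facts. Call a map a \emph{$\pi_{\le1}$-isomorphism} if it is bijective on $\pi_0$, and on $\pi_1$ at every base point.
\begin{enumerate}
\item[(A)] If $U$ is open in a real affine space and $L$ is a locally finite union of affine subspaces of codimension at least three, then $U\setminus L\hookrightarrow U$ is a $\pi_{\le1}$-isomorphism. Indeed, paths and disks in general position miss $L$.
\item[(B)] If $T$ is a connected CW complex and $Y$ is a \Kpi, then every homomorphism $\pi_1(T)\to\pi_1(Y)$ is induced by a map $T\to Y$ \cite[Proposition~1B.9]{Ha02}.
\end{enumerate}

Several ideas below come from earlier work. The plan of showing that a hyperplane section inherits too large an abelian group from the ambient complement is that of \cite[Proposition~3.3]{CHQY26a}; for its antecedents, see \cite{Hat75,FR87,DP03}. The count of zero-weight blocks in Lemma~\ref{lem:balanced} is a real, periodic version of the count in \cite[Lemmas~4.1 and~5.3]{CHQY26a}. Treating imaginary parts as vector fields over real parts is standard for real arrangements; see \cite[Section~3.1]{Y07} and \cite{Y24}. In higher genus, fundamental groups of Abel--Jacobi fibers are compared with surface braid groups in \cite{Sa25}, and this comparison is applied to non-asphericity in \cite[Section~3]{CHQY26b}. What we add is the shearing argument, which compares the fundamental groups globally and for every $d$, and the observation that a degree argument then finishes the proof.

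Section~\ref{sec:fixed} reduces the theorem to a statement about $F$. Section~\ref{sec:shear} constructs the shears, and Section~\ref{sec:proof} gives the degree argument.

\section{From strata to the square torus}\label{sec:fixed}

In this section we describe a covering space of the stratum. Every vector in $\R^N$ or $\C^N$ is given an additional coordinate, with index $0$ and value $0$. Put
\[
 h(z)=\sum_{j=0}^Nw_jz_j,
\]
and define
\[
 M=\{z\in\C^N: z_j-z_l\notin\Z+i\Z\ \text{ for }0\le j<l\le N\},
 \qquad
 F=\{z\in M:h(z)=1/d\}.
\]
The set $M$ is open and connected, being the complement of a locally finite union of complex hyperplanes. Note that for $d=1$ we use the level $h=1$ rather than $h=0$.

\begin{proposition}\label{prop:cover}
If $\mathcal P_1(d\bar\mu)$ is a \Kpi, then so is every connected component of $F$.
\end{proposition}

\begin{proof}
Let $\mathbb H$ be the upper half-plane. To $(\tau,x+iy)\in\mathbb H\times M$ attach the curve $E_\tau=\C/(\Z+\tau\Z)$ with the distinct marked points $q_j=x_j+\tau y_j$. The resulting map
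\[
 \mathbb H\times M\longrightarrow\mathcal M_{1,N+1}
\]
is an orbifold covering. Indeed, it is the quotient by $\Z^{2N}\rtimes\mathrm{SL}_2(\Z)$, which changes the lifts of $q_1,\ldots,q_N$ and the oriented basis of the lattice.

By Abel's theorem, the class of $\sum_jw_jq_j$ in $\operatorname{Pic}^0(E_\tau)\cong E_\tau$ is $h(x)+\tau h(y)$. The preimage of $\mathcal P_1(d\bar\mu)$ is therefore the set where $h(x+iy)$ has exact order $d$ modulo $\Z+i\Z$. These values of $h$ form a discrete set containing $1/d$. Thus $\mathbb H\times F$ is open and closed in a covering space of $\mathcal P_1(d\bar\mu)$. The claim follows, since coverings preserve higher homotopy groups and $\mathbb H$ is contractible.
\end{proof}

\section{Shearing and the fundamental group}\label{sec:shear}

We now compare $F$ with $M$. A vector $x\in\R^N$ partitions $\{0,\ldots,N\}$ into \emph{blocks}, where $j$ and $l$ lie in the same block if $x_j-x_l\in\Z$. For a configuration $x+iy$, a block consists of the points on one vertical circle of the torus. The \emph{weight} of a set $J$ of indices is $\sum_{j\in J}w_j$. Put
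\[
 Z=\{x\in\R^N:\text{every block of $x$ has weight zero}\}.
\]

\begin{lemma}\label{lem:balanced}
The set $Z$ is a locally finite union of affine subspaces of codimension at least $\max(s,t)$ in $\R^N$, and $h(Z)\subset\Z$.
\end{lemma}

\begin{proof}
The set $Z$ is the union, over all partitions of $\{0,\ldots,N\}$ into parts of weight zero, of the sets
\[
 \{x\in\R^N:x_j-x_l\in\Z\text{ whenever $j$ and $l$ lie in the same part}\}.
\]
For a partition with $b$ parts, this is a locally finite union of parallel affine subspaces of codimension $s+t-b$. Each part contains both a positive and a negative $w_j$. Hence $b\le\min(s,t)$, which gives the codimension bound. Finally, a part $J$ containing an index $l$ contributes
\[
 \sum_{j\in J}w_jx_j=\sum_{j\in J}w_j(x_j-x_l)\in\Z
\]
to $h(x)$.
\end{proof}

If $x\notin Z$, then some vertical circle carries nonzero weight. Rotating this circle changes $h(y)$ by any desired amount and causes no collision. The next lemma does this continuously in $x$. For $A,B\subset\R^N$ and $c\in\R$, write
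\[
 M(A,B)=M\cap(A+iB),\qquad H_c=\{x\in\R^N:h(x)=c\}.
\]

\begin{lemma}\label{lem:shear}
Let $A\subset\R^N$ be an affine subspace such that $A\cap Z$ is empty or has codimension at least three in $A$. Then for every $c\in\R$, the inclusion $M(A,H_c)\hookrightarrow M(A,\R^N)$ is a $\pi_{\le1}$-isomorphism.
\end{lemma}

\begin{proof}
Put $A'=A\setminus Z$. For $B=H_c$ and for $B=\R^N$, fact (A), applied in the affine space $A+iB$, shows that $M(A',B)\hookrightarrow M(A,B)$ is a $\pi_{\le1}$-isomorphism. It therefore suffices to deformation retract $M(A',\R^N)$ onto $M(A',H_c)$.

We first find a continuous map $v\colon A'\to\R^N$ such that
\begin{equation}\label{eq:v}
 h(v(x))=1,
 \qquad
 v_j(x)=v_l(x)\ \text{ whenever }x_j-x_l\in\Z\quad(0\le j,l\le N).
\end{equation}
Let $\xi\in A'$. Since the total weight is zero, at least two blocks of $\xi$ have nonzero weight. Choose one that does not contain the index $0$, and divide its indicator vector by its weight. This constant vector satisfies \eqref{eq:v} for all $x$ near $\xi$, because each block of such an $x$ is contained in a block of $\xi$. For fixed $x$, the conditions \eqref{eq:v} are preserved by convex combinations. A partition of unity on $A'$ thus gives $v$.

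Now consider the homotopy
\[
 x+iy\longmapsto x+i\bigl(y+\lambda\,(c-h(y))\,v(x)\bigr),\qquad 0\le\lambda\le1.
\]
It fixes $x$, and it fixes $y_j-y_l$ whenever $x_j-x_l\in\Z$. Hence it stays in $M(A',\R^N)$. It is stationary on $M(A',H_c)$, and at $\lambda=1$ it takes values in $M(A',H_c)$.
\end{proof}

\begin{proposition}\label{prop:pi1}
Under either hypothesis of Theorem~\ref{thm:main}, the space $F$ is nonempty and connected, and the inclusion $\iota\colon F\hookrightarrow M$ induces an isomorphism on $\pi_1$.
\end{proposition}

\begin{proof}
Since $M$ is connected, it is enough to show that both inclusions
\[
 F=M(H_{1/d},H_0)\subset M(H_{1/d},\R^N)\subset M(\R^N,\R^N)=M
\]
are $\pi_{\le1}$-isomorphisms. We apply Lemma~\ref{lem:shear} twice, checking its hypothesis by Lemma~\ref{lem:balanced}.

For the first inclusion, take $A=H_{1/d}$ and $c=0$. If $d\ge2$, then $A\cap Z$ is empty, because $1/d\notin\Z$. If $d=1$, then its codimension in $A$ is at least $\max(s,t)-1\ge3$.

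For the second, take $A=\R^N$ and $c=1/d$, which is allowed because $\max(s,t)\ge3$. Then apply the homeomorphism $x+iy\mapsto y+ix$ of $M$, which carries $M(\R^N,H_{1/d})$ onto $M(H_{1/d},\R^N)$.
\end{proof}

\section{The primitive and non-primitive components}\label{sec:proof}

We can now prove both cases of the theorem together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=(S^1)^N\subset\C^N$, and fix radii $0<r_1<\cdots<r_N<1/2$. Define
\[
 \sigma\colon T\to M,\quad \sigma(u)=(r_1u_1,\ldots,r_Nu_N),
 \qquad
 \alpha\colon M\to T,\quad \alpha(z)=\Bigl(\frac{z_1}{|z_1|},\ldots,\frac{z_N}{|z_N|}\Bigr).
\]
The point $z=\sigma(u)$ lies in $M$ because $0<|z_j-z_l|<1$ for $0\le j<l\le N$. Clearly $\alpha\circ\sigma=\mathrm{id}_T$.

Suppose that $\mathcal P_1(d\bar\mu)$ is a \Kpi. By Propositions~\ref{prop:cover} and~\ref{prop:pi1}, the space $F$ is a \Kpi\ and $\iota_*$ is an isomorphism on $\pi_1$. Join a base point of $\sigma(T)$ to one of $F$ by a path in $M$. By (B), the homomorphism
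\[
 \iota_*^{-1}\circ\sigma_*\colon\pi_1(T)\longrightarrow\pi_1(F)
\]
is induced by a map $g\colon T\to F$. The self-map $\alpha\circ\iota\circ g$ of $T$ then acts on $H_1(T;\Z)$ as $\alpha_*\sigma_*=\mathrm{id}$. The degree of a self-map of a torus is its determinant on $H_1$. So this map has degree one, and it is therefore surjective.

In particular, some $z\in F$ satisfies $\alpha(z)=(i,\ldots,i)$. All coordinates of $z$ are then purely imaginary, and hence so is $h(z)$. This contradicts $h(z)=1/d$.
\end{proof}

\begin{remark}\label{rem:unproj}
The unprojectivized component is a $\C^*$-bundle over $\mathcal P_1(d\bar\mu)$. Its pullback to $\mathbb H\times F$ is trivialized by the leading Laurent coefficient of the differential at $q_0$, taken in the flat coordinate of $E_\tau$. It is thus covered by $\mathbb H\times F\times\C^*$. We have just shown that $F$ is not a \Kpi, so this recovers \cite[Theorem~1.2]{CHQY26a} as well.
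\end{remark}

\begin{remark}
The numbers $s$ and $t$ enter only through the codimension of $Z$. Theorem~\ref{thm:main} therefore remains true with $\max(s,t)$ replaced by $s+t-b$, where $b$ is the largest number of parts in a partition of $\bar\mu$ into zero-sum subtuples. This covers, for example, $\bar\mu=(2,2,2,-3,-3)$ for all $d\ge1$, and $\bar\mu=(3,1,-2,-2)$ for all $d\ge2$. The count in \cite[Lemmas~4.1 and~5.3]{CHQY26a} can be sharpened in the same way.
\end{remark}

\end{document}
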